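\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\n}{\mathfrak n}
\newcommand{\M}{\mathfrak M}
\newcommand{\e}{\mathbf e}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ket}[1]{\lvert #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{Unique continuation for the Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a unique continuation theorem for the Hubbard model on $\Z^d$, for $d\ge2$ and every nonzero coupling. If a nonzero local operator annihilates a periodic ergodic state during a time interval, then at each time the state has no doubly occupied site, up to an on-site transformation. In particular, the interaction acts trivially on all ergodic stationary tensor network states, of any bond dimension. We deduce that periodic ground states at half filling have full-rank reduced density matrices on all finite regions. At any filling, a periodic ground state is never a projected entangled pair state, unless it is a mixture of the empty and the full lattice.
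\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Reeh and Schlieder \cite{RS61} says that no nonzero operator localized in a bounded region annihilates the vacuum of a relativistic quantum field. For free fields, this is the \emph{unique continuation property} (UCP) of the nonlocal operator $(m^2-\Delta)^{1/2}$, see \cite{SG65}. On a lattice, the corresponding property of a state is that its reduced density matrix $\varrho_X$ has full rank for every finite region $X$.

This property fails for tensor network states. If $\Lambda\subset\Z^d$ is a cube of side $L$, then a bosonic or fermionic \emph{projected entangled pair state} (PEPS) of bond dimension $D$ satisfies
\begin{equation}\label{eq:peps}
\rank\varrho_\Lambda\le D^{2dL^{d-1}},
\end{equation}
and the bound passes to thermodynamic limits \cite{CPSV21,KSVC10,NV18}. Such states are therefore annihilated by local operators. The same holds for ground states of frustration-free Hamiltonians, and for the exact nonthermal eigenstates, or \emph{scars}, of Shiraishi and Mori \cite{SM17}. Many Hamiltonians with such eigenstates have been constructed \cite{MBR22,GE26}. The opposite task is to find all such eigenstates of a given Hamiltonian. Here the difficulty is that neither the bond dimension nor the size of the annihilator is bounded in advance.

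We consider this question for the Hubbard model
\begin{equation}\label{eq:H}
H=-\sum_{\langle x,y\rangle,\sigma}\bigl(c_{x\sigma}^*c_{y\sigma}+c_{y\sigma}^*c_{x\sigma}\bigr)
+U\sum_x\bigl(n_{x\up}-\tfrac12\bigr)\bigl(n_{x\dn}-\tfrac12\bigr).
\end{equation}
It has exact eigenstates in every dimension: the fully spin-polarized states and their images under the $SO(4)$ symmetry, among them Yang's $\eta$-pairing states \cite{Yan89,YZ90,VRB17}. Their relation to scars is studied in \cite{MM20,MRB20}. All of them avoid the interaction. To our knowledge, it was not known whether the model has, at some coupling, an exact tensor network eigenstate that does not. The closest earlier results are of two kinds.
\begin{itemize}
\item \textbf{Local tensor equations.} Garre Rubio, Moln\'ar, Schuch and Verstraete \cite{GMSV26} characterize injective tensor network eigenstates by a local equation. This gives a polynomial system for each bond dimension, but does not decide its solvability.
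\item \textbf{Absence of conserved quantities.} Shiraishi's method \cite{Shi19,ST24} follows the outermost terms of a commutator with $H$. Futami \cite{Fut25} used it to show that \eqref{eq:H} has no nontrivial local conserved quantity for $d\ge2$. This concerns operator identities, and does not exclude relations that hold on a single state.
\end{itemize}
We borrow the idea of following outermost terms, and apply it to iterated commutators of several distant annihilators. Exponential weights then play the role of the exponential solutions in Calder\'on's inverse problem \cite{Cal80}.

\medskip
\noindent\textbf{Mathematical formulation and main results.}
Let $\A_X$ be the algebra generated by the $c_{x\sigma}$ and $c^*_{x\sigma}$ with $x$ in a finite set $X$, and let $\A=\bigcup_X\A_X$. Fix a lattice of periods $\Gamma=4r\Z^d$, with $r\ge1$ arbitrary. A state is \emph{periodic} if it is $\Gamma$-invariant, and \emph{ergodic} if it is extremal among periodic states. We write $\omega_t=\omega\circ\alpha_t$, where $\alpha_t$ is the dynamics of \eqref{eq:H}. A state $\omega$ is \emph{locally faithful} if
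\[
A\in\A,\quad \omega(A^*A)=0\qquad\Longrightarrow\qquad A=0,
\]
that is, if all $\varrho_X$ have full rank. Our question is the following.

\begin{enumerate}[\textbf{(UC)}]
\item \textbf{Unique continuation problem.} Which ergodic states fail to be locally faithful throughout a time interval?
\end{enumerate}

Put $h(x)=x_1+\dots+x_d$. We call a state \emph{degenerate} if, for some $(\alpha,\beta)\ne(0,0)$, one of the two families of one-site vectors
\begin{equation}\label{eq:chi}
\chi_x=\alpha\ket{\up}+\beta\ket{\dn}\qquad\text{or}\qquad
\chi_x=\alpha\ket{0}+(-1)^{h(x)}\beta\ket{\up\dn}
\end{equation}
has probability zero at every site $x$. Equivalently, no site is doubly occupied after an $SO(4)$ rotation and, possibly, a particle--hole transformation of one spin species. On such a state, the interaction acts as a constant plus a generator of $SO(4)$. The exact eigenstates mentioned above are degenerate.

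\begin{theorem}[Unique continuation]\label{thm:ucp}
Let $d\ge2$ and $U\ne0$, and let $\omega$ be an ergodic state. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item $\omega_t$ is locally faithful for all $t$ outside a countable set;
\item $\omega_t$ is degenerate for every $t\in\R$.
\end{enumerate}
\end{theorem}

Let $H_\mu=H-\mu N$, where $N$ is the particle number. Half filling corresponds to $\mu=0$. Limits of periodic eigenstates of $H_\mu$ on large tori are stationary, so the next statement applies to them at any energy.

\begin{corollary}[Exact eigenstates]\label{cor:scars}
Let $d\ge2$, $U\neq0$ and $\mu\in\R$. Let $\omega$ be a periodic state which is stationary for $H_\mu$. If $\omega$ is not locally faithful, in particular if it is a PEPS, then almost every ergodic component of $\omega$ is degenerate.
\end{corollary}

For ground states we can also treat the degenerate case.

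\begin{theorem}[Ground states]\label{thm:ground}
Let $d\ge2$, $U\neq0$ and $\mu\in\R$, and let $\omega$ be a periodic ground state of $H_\mu$.
\begin{enumerate}[(a)]
\item If $\mu=0$, then $\omega$ is locally faithful.
\item Unless $\omega$ is a convex combination of the empty and the completely filled state, there is $c>0$ such that $\rank\varrho_\Lambda\ge2^{c|\Lambda|}$ for all large cubes $\Lambda$. In particular, $\omega$ is not a PEPS of any finite bond dimension.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $U\neq0$ is necessary in Theorem \ref{thm:ucp}. For $U=0$, the state $\prod_x(1+(-1)^{h(x)}c^*_{x\up}c^*_{x+\e_1,\dn})\ket0$ is stationary, and is neither locally faithful nor degenerate. We do not treat $d=1$, and we do not decide whether every degenerate stationary state is an $SO(4)$ image of a fully polarized one. Our results concern exact representations, and do not restrict approximation by PEPS.
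\end{remark}

\noindent\textbf{Organization of this article.} Section \ref{sec:prelim} collects the algebraic and ergodic preliminaries. In Section \ref{sec:prop} we derive identities between distant annihilators. Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:ucp} and Corollary \ref{cor:scars}, and Section \ref{sec:ground} that of Theorem \ref{thm:ground}.

\section{Preliminaries}\label{sec:prelim}

We use the following standard facts, see \cite[\S4.3, Example 5.2.21 and \S6.2]{BR}. Periodic states are even and have an ergodic decomposition. In the GNS representation of an ergodic state, the $\Gamma$-invariant vectors are the multiples of the cyclic vector $\Omega$. For $A\in\A$, the map $t\mapsto\alpha_t(A)$ is real analytic, with derivative $\alpha_t(\delta A)$, where $\delta=i[H,\cdot\,]$.

Brackets denote graded commutators, and an operator is \emph{homogeneous} if it is even or odd. The translation by $y$ is $\tau_y$, and $\e_1,\dots,\e_d$ are the unit vectors.

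\subsection{Majorana operators}
Define self-adjoint operators $\gamma_x^1,\dots,\gamma_x^4$ by
\[
i^{h(x)}c_{x\up}=\tfrac12(\gamma_x^1+i\gamma_x^2),\qquad
i^{h(x)}c_{x\dn}=\tfrac12(\gamma_x^3+i\gamma_x^4).
\]
They anticommute and square to one, and $\tau_y\gamma^a_x=\gamma^a_{x+y}$ for $y\in\Gamma$. The interaction at $x$ is $-\frac U4\gamma^1_x\gamma^2_x\gamma^3_x\gamma^4_x$, and a direct computation gives
\begin{equation}\label{eq:delta}
\delta\gamma_x^a=\sum_{j=1}^d\bigl(\gamma^a_{x+\e_j}-\gamma^a_{x-\e_j}\bigr)+\theta_x^a,
\qquad \theta_x^a:=\tfrac{iU}2\,\gamma_x^a\,\gamma^1_x\gamma^2_x\gamma^3_x\gamma^4_x .
\end{equation}
Thus $\theta^a_x$ is a multiple of the product of the three other generators at $x$.

On $\C^4$ we use the bilinear product $u\cdot v=\sum u_av_a$. Orthogonality and isotropy refer to this product, and $\gamma_x(u)=u\cdot\gamma_x$. Let $\partial_x^aA=\frac12[\gamma_x^a,A]$ and $\partial_xA=(\partial^a_xA)_a\in\A^4$. We set
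\[
K_x^{ab}:=\partial_x^b\theta_x^a=\tfrac{iU}4\sum_{j,k}\varepsilon_{abjk}\gamma_x^j\gamma_x^k,
\qquad K_x(u,v):=\sum_{a,b}u_av_bK_x^{ab}.
\]
With the Hodge star $*$ and a constant $c_0\ne0$, we have
\begin{equation}\label{eq:triple}
[\gamma_x(w),K_x(u,v)]=c_0\,\gamma_x\bigl(*(u\wedge v\wedge w)\bigr).
\end{equation}
If $u,v$ span a plane $Q$, then $*(u\wedge v\wedge w)$ runs through $Q^\perp$ as $w$ varies.

Let $P=P^\perp$ be an isotropic plane with basis $w_1,w_2$. Then $K_x(w_1,w_2)$ is a nonzero multiple of
\begin{equation}\label{eq:s}
s_x:=\gamma_x(w_1)\gamma_x(w_2).
\end{equation}
The $s_x$ commute, and $s_x^2=0$. For a suitable basis, $\gamma_x(w_1)$ and $\gamma_x(w_2)$ are canonical annihilation operators. Hence $s_x^*s_x$ is a positive multiple of an even rank-one projection $\pi_x\in\A_{\{x\}}$, given at every site by the same polynomial in $\gamma_x$. Its range is spanned by a vector of the form \eqref{eq:chi}. So a state is degenerate if $s_x$ annihilates it for all $x$.

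\subsection{Annihilators and their idealizer}
For an ergodic state $\omega$, let
\[
I_t=\{A\in\A:\ \omega_t(A^*A)=0\},\qquad \n_t=\{M\in\A:\ I_tM\subset I_t\}.
\]
Then $I_t$ is a left ideal and $\n_t\supset I_t$ is an algebra. Both are graded and $\Gamma$-invariant. A homogeneous $M$ lies in $\n_t$ if and only if $[C,M]\in I_t$ for all homogeneous $C\in I_t$.

\begin{lemma}[Regular times]\label{lem:regular}
Every $t_0$ outside a countable set has the following property. Each homogeneous $A\in I_{t_0}\cap\A_X$ is the value at $t_0$ of a smooth curve $A(t)\in\A_X$ of the same parity such that
\[
D^nA:=(\partial_t+\delta)^nA(t)\big|_{t=t_0}\in I_{t_0}\qquad\text{for all }n\ge0 .
\]
The same holds with $\n_{t_0}$ in place of $I_{t_0}$.
\end{lemma}

\begin{proof}
An analytic family of matrices has maximal rank outside a discrete set, and there the projection onto its kernel is analytic. We apply this to the density matrices $\varrho_Y(t)$ of $\omega_t$, with kernel projections $\Pi_Y(t)$. We then apply it to the linear maps $\A_X\ni M\mapsto\Pi_Y(t)M\varrho_Y(t)$, for $X\subset Y$, with kernels $N_{X,Y}(t)$. Let $t_0$ avoid the countably many exceptional times so obtained.

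Let $\mathcal I$ be the set of germs at $t_0$ of smooth curves $C(t)$, with values in some $\A_Y$, such that $C(t)\in I_t$. Differentiating $\alpha_t(C(t))\Omega=0$ shows that $\mathcal I$ is invariant under $D=\partial_t+\delta$. Since $A\Pi_X(t)\in\mathcal I$, the first claim follows.

The spaces $N_{X,Y}(t)$ decrease with $Y$, so $\n_{t_0}\cap\A_X=N_{X,Y_0}(t_0)$ for some $Y_0$. Extend $M$ in this space to a smooth curve in $N_{X,Y_0}(t)$. For each $Y\supset Y_0$, the spaces $N_{X,Y}(t)\subset N_{X,Y_0}(t)$ have equal dimensions near $t_0$, and so coincide there. Thus $\mathcal IM\subset\mathcal I$. By the identity $C\,DM=D(CM)-(DC)M$, this property passes to all $D^nM$. In both cases we may replace the curve by its homogeneous part.
\end{proof}

Until Section \ref{sec:end}, we fix such a \emph{regular} time, and we write $\omega,I,\n$ for $\omega_{t_0},I_{t_0},\n_{t_0}$. The letter $\xi$ always denotes a linear functional on $\A$ which vanishes on $I$.

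\subsection{Separation of distant factors}
Let $G(x,z)$ be the number of paths from $x$ to $z$ with steps in $\{\e_1,\dots,\e_d\}$. Let $\Sigma=\{p\in(0,1)^d:\sum p_j=1\}$ and $p^x=\prod p_j^{x_j}$. Since $G$ is a multinomial coefficient,
\begin{equation}\label{eq:G}
\frac{G(x,z+y)}{G(0,y)}\to p^{x-z}\qquad\text{as }h(y)\to\infty,\quad \frac y{h(y)}\to p\in\Sigma .
\end{equation}
By homogeneity, the monomials $p^x$ with a fixed value of $h(x)$ are linearly independent on $\Sigma$. We call $y\in\Gamma$ \emph{far} if all its coordinates are sufficiently large.

\begin{lemma}\label{lem:sep}
Let $F_\nu,F'_\nu\in\A$ be finitely many operators, with the $F_\nu$ homogeneous of the same parity. Suppose that $\sum_\nu G(x_\nu,z_\nu+y)\,\tau_y(F_\nu)F'_\nu\in I$ for all far $y$. Then for all $p\in\Sigma$ and all $\xi$,
\[
\sum_\nu p^{x_\nu-z_\nu}\xi(F_\nu)F'_\nu\in I\qquad\text{and}\qquad
\sum_\nu p^{x_\nu-z_\nu}\xi(F'_\nu)F_\nu\in I .
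\]
\end{lemma}

\begin{proof}
Let $g_\nu(y)$ be the quotient in \eqref{eq:G} for $(x_\nu,z_\nu)$. As $F_\nu^*F_{\nu'}$ is even, the hypothesis gives
\[
\sum_{\nu,\nu'}\overline{g_\nu(y)}\,g_{\nu'}(y)\;\omega\bigl(F_\nu'^*F'_{\nu'}\,\tau_y(F_\nu^*F_{\nu'})\bigr)=0 .
\]
Average over $y\in\Gamma\cap(k^2p+[0,k]^d)$ and let $k\to\infty$. By \eqref{eq:G} and the mean ergodic theorem, $\sum_\nu p^{x_\nu-z_\nu}F_\nu\Omega\otimes F'_\nu\Omega=0$. Since $\A\Omega\cong\A/I$, we can apply $\xi$ to either factor.
\end{proof}

\section{Propagation of annihilators}\label{sec:prop}

For a finite set $X$, let $X^+$ and $X^-$ be the subsets on which the height $h$ is maximal and minimal. A homogeneous $A\in\n\cap\A_X$ and a functional $\xi$ define two $\C^4$-valued functions on $\Sigma$,
\begin{equation}\label{eq:uv}
u(p)=\sum_{x\in X^+}p^x\,\xi(\partial_xA),\qquad
v(p)=\sum_{x\in X^-}p^{-x}\,\xi(\partial_xA).
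\end{equation}
We call them a \emph{source} and a \emph{receiver}. Let $\M$ be the linear span of the Laurent polynomials
\[
m(\zeta)=\sum_{z\in\Z^d}\zeta^z\bigl(\xi([C,K_z^{ab}])\bigr)_{a,b},\qquad C\in I\text{ homogeneous},
\]
with $\xi$ arbitrary. Their values are antisymmetric $4\times4$ matrices. Below, quotients of vectors are taken componentwise.

\begin{proposition}[Propagation identities]\label{prop:R}
Let $u$ be a source and $v$ a receiver, possibly of different operators. For $m,m'\in\M$ and $p_0,p_1,p_2\in\Sigma$, we have
\begin{align}
u(p_0)^T\,m(p_1/p_0)\,v(p_1)&=0,\label{eq:R1}\\
u(p_0)^T\,m(p_1/p_0)\,m'(p_2/p_1)\,v(p_2)&=0.\label{eq:R2}
\end{align}
If $u$ comes from an element of $I$, then also
\begin{equation}\label{eq:R0}
u(p_0)\cdot v(p_0)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $k\in\{0,1,2\}$. Take homogeneous $A,B\in\n$ and $C_1,\dots,C_k\in I$, with $A\in I$ if $k=0$. Let $A$ be supported in $X_0$, each $C_j$ in $X_j$, and $B$ in $X_{k+1}$. Put $y_0=0$, and choose $y_1,\dots,y_{k+1}$ with all increments $y_j-y_{j-1}$ far. Let $n_0$ be the height of $X_{k+1}^-+y_{k+1}$ minus the height of $X_0^+$. By Lemma \ref{lem:regular},
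\begin{equation}\label{eq:nested}
\bigl[\tau_{y_{k+1}}B,\bigl[\tau_{y_k}C_k,\dots,[\tau_{y_1}C_1,D^{n_0+k}A]\dots\bigr]\bigr]\in I .
\end{equation}

Write $A(t)$ as a combination of words in distinct generators. By \eqref{eq:delta} and the Leibniz rule, $D^nA$ is a sum over sequences of $n$ operations. Each operation is one of three kinds:
\begin{itemize}
\item a time derivative of the coefficient;
\item a \emph{hop}, which moves one letter to a neighboring site;
\item a \emph{branching}, which replaces one letter $\gamma^a_z$ by the three letters of $\theta_z^a$.
\end{itemize}
A resulting word contributes to \eqref{eq:nested} only if it has a letter in each of the sets $X_j+y_j$, $1\le j\le k+1$.

Consider such a word, and follow a letter in $X_{k+1}+y_{k+1}$ back to $A$. This \emph{main line} contains at least $n_0$ hops, which leaves at most $k$ other operations. For $1\le j\le k$, a letter in $X_j+y_j$ must therefore split from the main line at a branching within distance $k$ of that set. These $k$ branchings are distinct, so they use up all remaining operations. It follows that the main line consists of exactly $n_0$ upward hops, from $X_0^+$ to $X_{k+1}^-+y_{k+1}$, with one branching in each set $X_j+y_j$.

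An upward hop has coefficient one. A branching at $z$, which the main line enters with index $a$ and leaves with index $b$, leaves behind the factor $K_z^{ab}$. Up to a common nonzero constant, \eqref{eq:nested} is therefore
\begin{multline*}
\sum\ \prod_{j=0}^kG(z_j+y_j,z_{j+1}+y_{j+1})\ \tau_{y_{k+1}}\bigl(\partial^{a_k}_{z_{k+1}}B\bigr)\\
\times\tau_{y_k}\bigl[C_k,K^{a_{k-1}a_k}_{z_k}\bigr]\cdots\tau_{y_1}\bigl[C_1,K^{a_0a_1}_{z_1}\bigr]\ \partial^{a_0}_{z_0}A .
\end{multline*}
The sum runs over $z_0\in X_0^+$, $z_j\in X_j$, $z_{k+1}\in X_{k+1}^-$, and all indices $a_j$.

We now apply Lemma \ref{lem:sep} successively to $y_{k+1},y_k,\dots,y_1$, with directions $p_k,\dots,p_0$ and independent functionals. A last functional is applied to the remaining factor. The product of the $G$'s becomes $\prod_jp_j^{z_j-z_{j+1}}$. For $k=0,1,2$, this gives \eqref{eq:R0}, \eqref{eq:R1} and \eqref{eq:R2}, respectively.
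\end{proof}

\section{Proof of Theorem \ref{thm:ucp}}\label{sec:proof}

In Sections \ref{sec:planes} and \ref{sec:count} we assume that $I\ne0$. We first find an isotropic plane for which the operators \eqref{eq:s} lie in $\n$. We then show that they lie in $I$.

\subsection{Admissible planes}\label{sec:planes}
We call a plane $\spn(w_1,w_2)\subset\C^4$ \emph{admissible} if $K_z(w_1,w_2)\in\n$ for all $z\in\Z^d$. This is equivalent to $w_1^Tmw_2\equiv0$ for all $m\in\M$.

Since $d\geq2$, the set $\{q/p:p,q\in\Sigma\}$ has nonempty interior in $\R^d$. Indeed, it contains every positive $\zeta$ with $\min_j\zeta_j<1<\max_j\zeta_j$. Hence a Laurent polynomial $f$ is zero if $f(q/p)$ vanishes identically.

Choose a homogeneous $A_*\in I\setminus\{0\}$ involving as few generators as possible, and let $X$ be its support. If $\gamma_x^a$ occurs in $A_*$, then $\partial^a_xA_*$ is nonzero and involves fewer generators, so it is not in $I$. Thus $A_*$ has a nonzero source and a nonzero receiver.

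\begin{lemma}\label{lem:adm}
Let $u$ be a nonzero source and $v$ a nonzero receiver.
\begin{enumerate}[(a)]
\item If $u(p)\wedge v(q)=\lambda(p,q)\,w_1\wedge w_2\not\equiv0$ with a scalar function $\lambda$, then $\spn(w_1,w_2)$ is admissible.
\item If $u$ and $v$ take values in the same isotropic line $\C w$, then $w$ lies in an admissible isotropic plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:R1} and analyticity in $(p,q)$.

For (b), choose isotropic $w_1,w_2\in w^\perp$ with $w_1\cdot w_2=1$. For $m\in\M$, let $\phi_j=w_j^Tmw$. Suppose that neither of the isotropic planes $\spn(w,w_j)$ is admissible. A vector space is not the union of two proper subspaces, so some $m$ has $\phi_1\not\equiv0$ and $\phi_2\not\equiv0$. Since $mw\in w^\perp=\spn(w,w_1,w_2)$, identity \eqref{eq:R2} with $m'=m$ reads
\[
\phi_1(p_1/p_0)\,\phi_2(p_2/p_1)+\phi_2(p_1/p_0)\,\phi_1(p_2/p_1)=0 .
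\]
So $f=\phi_1/\phi_2$ satisfies $f(p_1/p_0)=-f(p_2/p_1)$ for generic triples. This shows that $f(q/p)$ depends neither on $p$ nor on $q$. Hence $f$ is a constant with $f=-f$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:exists}
There exists an admissible plane.
\end{lemma}

\begin{proof}
\emph{Case 1: $I$ contains no nonzero linear combination of the generators.}
We claim that $\M$ has rank less than six over the field $\C(\zeta)$. Otherwise, the values of $\M$ at a generic $\zeta$ are all antisymmetric matrices. Apply \eqref{eq:R2} at a generic triple, with a nonzero source and receiver. It shows that the hyperplanes $u(p_0)^\perp$ and $v(p_2)^\perp$ are orthogonal to each other, which is impossible in $\C^4$.

There is therefore a nonzero antisymmetric Laurent polynomial $f(\zeta)=\sum_zf_z\zeta^{-z}$ with $\sum_{a,b}f^{ab}m^{ab}=0$ for all $m\in\M$. The constant coefficient of this identity shows that
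\[
M=\sum_{z}\sum_{a,b}f_z^{ab}K_z^{ab}\in\n .
\]
Let $X=\{z:f_z\ne0\}$. For $x\in X$, the vector $\partial_xM$ is obtained by applying a nonzero antisymmetric matrix to $\gamma_x$. This matrix has rank at least two.

In the present case, $\xi$ can be prescribed freely on the generators at the sites of $X$. Taking it to vanish on those at all sites but one, we obtain sources $p^xw_1$ and receivers $p^{-x'}w_2$. Here $w_1$ and $w_2$ each range over a space of dimension at least two. We choose them independent and apply Lemma \ref{lem:adm}(a).

\smallskip
\emph{Case 2: $I$ contains a nonzero operator $C=\sum_{x\in X}\gamma_x(\ell_x)$.}
Choose $C$ with $|X|$ minimal. It has the source and receiver
\[
u(p)=\sum_{x\in X^+}p^x\ell_x,\qquad v(q)=\sum_{x\in X^-}q^{-x}\ell_x .
\]
Let $E^\pm=\spn\{\ell_x:x\in X^\pm\}$. We use \eqref{eq:R1} for the elements of $\M$ defined by this same $C$, with arbitrary $\xi$. By \eqref{eq:triple},
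\begin{equation}\label{eq:lin}
\sum_{x\in X}q^x\,\gamma_x\Bigl(\sum_{x'\in X^+}p^{x'-x}*(\ell_{x'}\wedge v(q)\wedge\ell_x)\Bigr)\in I .
\end{equation}

Fix $q$, and fix $\beta\in\Z^d\setminus\{0\}$ with $h(\beta)=0$. A finite linear combination of \eqref{eq:lin} over $p$ extracts the coefficient of $p^\beta$ at all sites of $X^+$ simultaneously. The result is a linear element of $I$, supported in $X$. Its coefficient at $x\in X^+$ is $q^x*(\ell_{x+\beta}\wedge v(q)\wedge\ell_x)$ if $x+\beta\in X^+$, and zero otherwise. The second alternative occurs for some $x\in X^+$, so the whole element vanishes by minimality. Hence
\[
\ell_x\wedge\ell_{x'}\wedge v(q)=0\qquad\text{for all }x,x'\in X^+\text{ and }q\in\Sigma .
\]

If $\dim E^+\ge2$, this forces $\dim E^+=2$ and $v(q)\in E^+$, and Lemma \ref{lem:adm}(a) applies. If $\dim E^-\ge2$, we argue in the same way with the roles of $(u,p)$ and $(v,q)$ exchanged. If $E^+$ and $E^-$ are distinct lines, Lemma \ref{lem:adm}(a) applies again. If they are the same line, then this line is isotropic by \eqref{eq:R0}, and Lemma \ref{lem:adm}(b) applies.
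\end{proof}

\begin{proposition}\label{prop:plane}
There are an admissible isotropic plane $P$ and a homogeneous $A\in I\cap\A_X$ such that
\begin{equation}\label{eq:AP}
w\cdot\partial_xA\in I\qquad\text{for all }w\in P\text{ and }x\in X^+,
\end{equation}
while $\partial_xA\notin I^4$ for some $x\in X^+$.
\end{proposition}

\begin{proof}
Suppose first that $\gamma_x(w)\in I$ for some $x$ and some $w\neq0$. Then $w\cdot w=\gamma_x(w)^2$ lies in $I$, so $w$ is isotropic. We take $A=\gamma_x(w)$, and obtain $P\ni w$ from Lemma \ref{lem:adm}(b).

Otherwise, $\xi$ can be prescribed freely on $\gamma_0^1,\dots,\gamma_0^4$. Let $Q=\spn(w_1,w_2)$ be admissible. By \eqref{eq:triple}, every vector of $Q^\perp$ is then a constant source and a constant receiver of $K_0(w_1,w_2)\in\n$.

Let $V$ be the sum of the spaces $Q^\perp$ over all admissible $Q$. By Lemma \ref{lem:exists}, $\dim V\ge2$. By \eqref{eq:R1}, every plane $Q\subset V$ is admissible, and hence satisfies $Q^\perp\subset V$. By \eqref{eq:R0}, all sources of $A_*$ take values in $V^\perp$, so $V\ne\C^4$.

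A three-dimensional subspace of $\C^4$ contains a nondegenerate plane $Q$, and then $Q+Q^\perp=\C^4$. Therefore $\dim V=2$ and $V=V^\perp$. We take $P=V$ and $A=A_*$. Property \eqref{eq:AP} follows from \eqref{eq:R0} and the independence of the monomials $p^x$, $x\in X^+$.
\end{proof}

\subsection{From the idealizer to the ideal}\label{sec:count}
Let $P$ and $A$ be as in Proposition \ref{prop:plane}, and define $s_z$ by \eqref{eq:s}. Then $s_z\in\n$ for all $z$. We write $s_Z=\prod_{z\in Z}s_z$ and
\[
\mathcal Lf(z)=f(z)-\sum_{j=1}^df(z+\e_j).
\]
The next lemma comes from the propagation of $A$ one order beyond \eqref{eq:R0}.

\begin{lemma}\label{lem:rel}
Let $f:\Z^d\to\C$ be finitely supported, and let $\mathcal Lf$ vanish outside a finite set $Z'$. Then
\begin{equation}\label{eq:rel}
s_{Z'}\sum_zf(z)\,p^{-z}s_z\in I\qquad\text{for all }p\in\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
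By \eqref{eq:AP} and $P=P^\perp$, we have $\partial_xA\equiv w_1A_x+w_2A'_x$ modulo $I^4$ for $x\in X^+$, with $A_x,A_x'\in\A$. After exchanging $w_1$ and $w_2$ if necessary, some $A_x$ is not in $I$. Let $h_0$ be the height of $X^+$. For $h(z)>h_0$, set
\[
\Phi_z=\sum_{x\in X^+}G(x,z)\,\partial_xA,\qquad
\Phi'_z=\sum_{x\in X^+}G(x,z)\,D\partial_xA,\qquad
J_z^a=\sum_bK_z^{ba}\Phi_z^b .
\]
Here $D\partial_xA$ is computed with the curve $\partial_xA(t)$.

Let $z$ have large coordinates, and put $n=h(z)-h_0$. We expand $D^{n+1}A$ as in the proof of Proposition \ref{prop:R}. A letter can reach $z$ in two ways. It can make $n+1$ upward hops from height $h_0-1$. Or it can make $n$ upward hops from $X^+$, leaving room for one more operation. That operation is a time derivative, an operation on another letter of $A$, or a branching on the main line.

The words with a letter at $z$ therefore add up to $\gamma_z\cdot R_z+\theta_z\cdot\Phi_z$, where
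\[
R_z=\sum_{x\in X}G(x,z)E_x+(n+1)\Phi'_z+\sum_{z'\ne z,\ h(z')>h_0}G(z',z)J_{z'} .
\]
The $E_x\in\A^4$ do not depend on $z$. They collect the paths from height $h_0-1$ and the branchings in $X^+$. Since $G(x,z)=\sum_jG(x,z-\e_j)$ for $x\ne z$, we obtain
\begin{equation}\label{eq:rec}
R_z-\sum_jR_{z-\e_j}=\sum_jJ_{z-\e_j}+\Phi'_z .
\end{equation}

We know that $[s_z,D^{n+1}A]\in I$. The operator $s_z$ commutes with $w\cdot\theta_z$ for $w\in P$, so $[s_z,\theta_z\cdot\Phi_z]\in I$. What remains is
\[
\gamma_z(w_1)\,(w_2\cdot R_z)-\gamma_z(w_2)\,(w_1\cdot R_z)\in I .
\]
Multiplying on the left by $\gamma_z(w_2)$, we get
\begin{equation}\label{eq:sR}
s_z\,(w_2\cdot R_z)\in I .
\end{equation}
Also, $w_2\cdot J_z\equiv c\,s_z\sum_xG(x,z)A_x$ modulo $I$, with a constant $c\ne0$.

For far $y$, summation by parts in \eqref{eq:rec} gives
\[
\sum_z\mathcal Lf(z)R_{z+y}=\sum_z(f-\mathcal Lf)(z)J_{z+y}+\sum_zf(z)\Phi'_{z+y}.
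\]
We take the product with $w_2$ and multiply on the left by $s_{Z'+y}$. The left side then lies in $I$, by \eqref{eq:sR}. The terms containing $\mathcal Lf$ on the right also lie in $I$, because $s_z^2=0$. Thus
\[
\sum_z\sum_{x\in X^+}f(z)\,G(x,z+y)\Bigl(c\,\tau_y(s_{Z'}s_z)A_x+\tau_y(s_{Z'})\,(w_2\cdot D\partial_xA)\Bigr)\in I .
\]
By Lemma \ref{lem:sep},
\[
s_{Z'}\Bigl(\lambda(p)\sum_zf(z)p^{-z}s_z+\kappa(p)\Bigr)\in I,\qquad
\lambda(p)=c\sum_{x\in X^+}p^x\xi(A_x),
\]
with a scalar $\kappa(p)$. We choose $\xi$ such that $\lambda\not\equiv0$.

If $\kappa(p)\ne0$, the bracket is invertible, since the sum is nilpotent. Then $s_{Z'}\in I$, which implies \eqref{eq:rel}. If $\kappa(p)=0$ and $\lambda(p)\neq0$, then \eqref{eq:rel} holds directly. The remaining $p$ are covered by continuity.
\end{proof}

\begin{proposition}\label{prop:sI}
We have $s_z\in I$ for every $z\in\Z^d$.
\end{proposition}

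\begin{proof}
Let $\Lambda=\{1,\dots,L\}^d$. We claim that
\begin{equation}\label{eq:claim}
s_Z\in I\qquad\text{for all }Z\subset\Lambda\text{ with }|Z|=2dL^{d-1}+1 .
\end{equation}
Order $\Lambda$ as follows: $z\prec z'$ if $z_d>z'_d$, or if $z_d=z_d'$ and $z$ is lexicographically smaller than $z'$. We use induction on the sum of the positions of the points of $Z$ in this order.

Let $Z'$ consist of the first, third, fifth, \dots\ points of $Z$ on each line parallel to $\e_d$. Then $|Z'|>dL^{d-1}\ge L^d-(L-1)^d$. If $f$ is supported in $\{2,\dots,L\}^d$, then $\mathcal Lf$ is supported in $\Lambda$. By counting dimensions, there is such an $f\neq0$ for which $\mathcal Lf$ vanishes outside $Z'$.

Among the lines parallel to $\e_d$ that meet the support of $f$, take the one with lexicographically largest $(z_1,\dots,z_{d-1})$. On this line, $\mathcal Lf(z)=f(z)-f(z+\e_d)$. The two highest points of the line at which $\mathcal Lf\ne0$ belong to $Z'$, and strictly between them $f$ is a nonzero constant. By the choice of $Z'$, there is a point $z^*\in Z\setminus Z'$ between them. Thus $f(z^*)\neq0$, and $z^*$ is the lexicographically largest point of the support of $f$ in the hyperplane $z_d=z^*_d$.

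Multiply \eqref{eq:rel} by $p^{z^*}$, and take
\[
p=\Bigl(\frac{1-\epsilon}{d-1},\dots,\frac{1-\epsilon}{d-1},\epsilon\Bigr).
\]
The constant term of the Laurent series of $p^{z^*-z}$ at $\epsilon=0$ vanishes if $z_d<z^*_d$, and equals one if $z=z^*$. Taking this term gives
\[
s_{Z'}\Bigl(f(z^*)s_{z^*}+\sum_{z\prec z^*}g(z)s_z\Bigr)\in I
\]
for some function $g$ on $\Lambda$. Now multiply by the remaining factors of $s_Z$. The terms with $z\in Z$ vanish. In each of the other terms of the sum, $z^*$ has been replaced by an earlier point, so that term lies in $I$ by induction. This proves \eqref{eq:claim}.

The projections $\pi_z$ commute, and \eqref{eq:claim} says that $\omega(\prod_{z\in Z}\pi_z)=0$ for all these $Z$. Therefore $\sum_{z\in\Lambda}\omega(\pi_z)\le2dL^{d-1}$. Since $\omega(\pi_z)$ is periodic and nonnegative, letting $L\to\infty$ gives $\omega(\pi_z)=0$.
\end{proof}

\subsection{Conclusion}\label{sec:end}

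\begin{proof}[Proof of Theorem \ref{thm:ucp}]
A degenerate state is not locally faithful, so (i) and (ii) exclude each other. Suppose that (i) fails. Then, for some $X$, the analytic function $\det\varrho_X(t)$ has uncountably many zeros, and so it vanishes identically. Thus $I_t\ne0$ for all $t$. By Proposition \ref{prop:sI}, $\omega_t$ is degenerate at every regular time.

The regular times are dense. The set of degenerate states is weak-$*$ closed, since $(\alpha,\beta)$ in \eqref{eq:chi} may be taken in the unit sphere. Hence (ii) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scars}]
By stationarity, $\omega_t$ differs from $\omega$ by a gauge transformation, which preserves the ranks of the $\varrho_X$. So there is a set $X$ such that every $\omega_t$ has a nonzero annihilator in $\A_X$. For almost every ergodic component $\omega'$, the same operator annihilates $\omega'_t$ at each rational $t$. Then $\det\varrho'_X(t)\equiv0$, and alternative (ii) holds for $\omega'$.
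\end{proof}

\section{Ground states}\label{sec:ground}

Periodic ground states are the periodic states of minimal energy per site. They are stationary, their GNS Hamiltonian $H_\omega$ is nonnegative, and almost all their ergodic components are again ground states \cite[\S5.3 and \S6.2]{BR}. The range of $\varrho_X$ contains the corresponding range for almost every component. It therefore suffices to prove Theorem \ref{thm:ground} for an ergodic ground state $\omega$ which is not locally faithful. By Corollary \ref{cor:scars}, such a state is degenerate.

We shall use one elementary observation several times.
\begin{itemize}
\item[($\ast$)] A product state of definite occupation numbers is not a ground state if some species has different occupations at two neighboring sites $x,y$.
\end{itemize}
Indeed, the unitary $\exp\bigl(\epsilon(c_{x\sigma}^*c_{y\sigma}-c_{y\sigma}^*c_{x\sigma})\bigr)$ changes its energy to first order in $\epsilon$.

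\subsection{Reduction to states without double occupancy}
If the absent vector \eqref{eq:chi} is of the first kind, a spin rotation turns it into $\ket\dn$. Suppose that it is of the second kind. For $\mu=0$, an $SO(4)$ rotation turns it into $\ket{\up\dn}$.

For $\mu\ne0$, the sum $\sum_x(-1)^{h(x)}c_{x\up}c_{x\dn}$ commutes with $H$ and lowers $N$ by two. By stationarity, its mean density vanishes. Averaging the probability of $\chi_x$ over a period cell then shows that $\ket0$ or $\ket{\up\dn}$ is absent. After a particle--hole transformation, we may assume the latter.

If $\ket{\up\dn}$ is absent, put $(a_1,a_2)=(c_\up,c_\dn)$ and $U'=U$. If $\ket\dn$ is absent, put $(a_{x1},a_{x2})=((-1)^{h(x)}c^*_{x\up},c_{x\dn})$ and $U'=-U$. In both cases $a_{x1}a_{x2}\Omega=0$ and, up to a constant,
\[
H_\mu=T+U'\sum_xn_{x1}n_{x2}-\mu_1N_1-\mu_2N_2,
\]
where $T$ is the hopping term of the $a_j$. We label the species so that $\mu_1\ge\mu_2$. If $\mu=0$, then $\mu_1=\mu_2=U'/2$.

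Let $\nu_j$ be the mean density of species $j$, and let $\nu=\nu_1+\nu_2\le1$. Let $o_x$ be the projection onto the state of site $x$ with no $a$-particles. Since $a_{xj}\Omega=o_xa_{xj}\Omega$, the Cauchy--Schwarz inequality gives, for $x\ne y$,
\[
\Bigl|\sum_j\omega(a_{xj}^*a_{yj})\Bigr|=\Bigl|\sum_j\langle a_{xj}o_y\Omega,a_{yj}o_x\Omega\rangle\Bigr|\le\sqrt{\omega(o_x)\omega(o_y)} .
\]
Hence the kinetic energy per site satisfies
\begin{equation}\label{eq:kin}
\mathcal E_T(\omega)\ge-2d(1-\nu).
\end{equation}

\begin{lemma}\label{lem:vol}
If $\mu_j<2d$, then $\rank\varrho_\Lambda\ge2^{\omega(N_{j,\Lambda})}$ for every finite set $\Lambda$, where $N_{j,\Lambda}=\sum_{x\in\Lambda}n_{xj}$.
\end{lemma}

\begin{proof}
For $f\in\ell^2(\Z^d)$, let $a(f)=\sum_xf(x)a_{xj}$. Let $\varepsilon$ be the Fourier multiplier $-2\sum_l\cos k_l$. Since $a_{x1}a_{x2}\Omega=0$, the interaction drops out of the commutator with $a_{xj}$ when it is applied to $\Omega$. Thus
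\[
H_\omega\,a(f)\Omega=-a\bigl((\varepsilon-\mu_j)f\bigr)\Omega .
\]
As $H_\omega\ge0$, it follows that $a(f)\Omega=0$ whenever $\hat f$ vanishes outside the nonempty open set $O=\{\varepsilon>\mu_j\}$.

No nonzero trigonometric polynomial vanishes on $O$. By duality, the restrictions of these $f$ to $\Lambda$ therefore fill $\C^\Lambda$. For $x\in\Lambda$, we can thus write $a_{xj}\Omega=a(g)\Omega$ with $g$ supported outside $\Lambda$. The kernel projection $\Pi$ of $\varrho_\Lambda$ is even and annihilates $\Omega$. Hence $\Pi a_{xj}\Omega=a(g)\Pi\Omega=0$, which means that the range of $\varrho_\Lambda$ is invariant under $a_{xj}$.

Write $a_Y=\prod_{x\in Y}a_{xj}$. There are a vector $\psi$ in this range and a set $Z\subset\Lambda$ with $|Z|\ge\omega(N_{j,\Lambda})$ such that $a_Z\psi\ne0$. The vectors $a_Y\psi$, for $Y\subset Z$, are linearly independent. Indeed, given a linear relation, we multiply it by $a_{Z\setminus Y_0}$, where $Y_0$ is minimal among the sets that occur in it. Only a nonzero multiple of $a_Z\psi$ survives.
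\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
(a) Let $\mu=0$. We show that a state $\omega$ as above cannot exist.

Suppose that $U'>0$. We use the Gaussian domination inequality of Kubo and Kishi \cite{KK90}, which is closely related to Lieb's spin reflection positivity \cite{Lie89}. It states that, on a finite bipartite lattice, the lowest eigenvalue of
\[
T+\frac{U'}2\sum_x(n_{x1}+n_{x2}-1-b)^2,\qquad b\in\R,
\]
is smallest at $b=0$. For $b=0$, this operator is $H_0$ up to a constant. Using $\omega$ as a trial state, we get $b^2/2-b(\nu-1)\ge0$ for all $b$, so $\nu=1$. By \eqref{eq:kin}, the state with species $1$ on the even sites and species $2$ on the odd sites is then also a ground state. This contradicts ($\ast$).

Suppose that $U'<0$. Consider the Fermi sea with density $\nu/2$ for each species. Its kinetic energy is at most that of $\omega$, and its interaction energy per site is $U'\nu^2/4$. Hence $\nu=0$. But the empty state has the same energy as a checkerboard of empty and doubly occupied sites, which again contradicts ($\ast$).

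(b) If $\nu_j>0$ and $\mu_j<2d$ for some $j$, then Lemma \ref{lem:vol} gives the claim. We assume that this is not the case. Then either $\nu=0$ or $\mu_1\ge2d$.

In the second case, \eqref{eq:kin} shows that the energy per site of $\omega$ is at least
\[
-2d(1-\nu)-\mu_1\nu+(\mu_1-\mu_2)\nu_2\ \ge\ -\mu_1+(\mu_1-\mu_2)\nu_2 .
\]
The state with species $1$ full and species $2$ empty has energy $-\mu_1$ per site. It is therefore a ground state, and $(\mu_1-\mu_2)\nu_2=0$.

If $\mu_1=\mu_2$, the alternating state from (a) has the same energy, contrary to ($\ast$). So $\nu_2=0$. Then $\omega$ is a ground state of free spinless fermions whose dispersion $\varepsilon-\mu_1$ is negative almost everywhere. Hence species $1$ is full.

In both cases, $\omega$ is a product state with the same occupation numbers at every site. In terms of the original electrons, it is empty, completely filled, or fully polarized with one electron per site. The last state has the same energy as the N\'eel product state, so it is excluded by ($\ast$). This proves the rank bound, and the statement about PEPS follows from \eqref{eq:peps}.
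\end{proof}

\begin{remark}
By Theorem \ref{thm:ground}(a), the half-filled model is not frustration-free at any range. More precisely, its energy density cannot be written as the ground state energy per site, plus a nonnegative local operator $B$, plus terms of the form $C-\tau_yC$ with $C\in\A$. A translation-invariant ground state would annihilate $B^{1/2}$, so $B$ would vanish, and all translation-invariant states would have the same energy.
\end{remark}

\end{document}
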